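\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{{\rm i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Optimal Resolvent Conditions for Spectral Splitting along the Imaginary Axis}
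\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Winklmeier and Wyss showed that an operator $S$ whose resolvent is bounded on the imaginary axis has invariant subspaces belonging to its spectrum in the two half-planes. We prove that convergence of the logarithmic integral of the resolvent norm suffices, and that no weaker monotone growth condition does, even in Hilbert space. We also determine exactly which monotone growth conditions force the sum of the subspaces to be direct, and which force it to contain $\mD(S^n)$. In particular, a bounded resolvent does not force it to contain $\mD(S)$, a question left open by Winklmeier and Wyss. Finally, we remove all domain assumptions from their perturbation theorems for strict dichotomy.

\bigskip\noindent
\textbf{Mathematics Subject Classification (2020).}\\
Primary 47A15; Secondary 47A10, 47A11, 47A55, 30H15.

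\smallskip\noindent
\textbf{Keywords.} Spectral splitting; dichotomous operator; unbounded projection; logarithmic integral; Smirnov class.
\end{abstract}

\section{Introduction}

Consider a closed operator $S$ on a Banach space $X$ with $\I\R\subset\varrho(S)$, and write $R(\lambda)=(S-\lambda)^{-1}$. The imaginary axis cuts the spectrum into two parts. If both are unbounded, no Riesz projection is available to separate them. We call a pair $X_+,X_-$ of closed $S$-invariant subspaces a \emph{splitting} of $S$ if
\[
 \sigma(S|X_\pm)=\sigma(S)\cap\C_\pm ,
\]
and we call the splitting \emph{direct} if $X_+\cap X_-=\{0\}$. The case $X=X_+\oplus X_-$ is that of a \emph{dichotomous} operator.

The theory goes back to H.~Bart, I.~Gohberg and M.A.~Kaashoek \cite{BGK}, who gave a criterion for dichotomy in terms of resolvent integrals. W.~Arendt and A.~Zamboni \cite{AZ} constructed closed, possibly unbounded spectral projections for bisectorial operators. M.~Winklmeier and C.~Wyss \cite[Theorem~4.1]{WW} then proved that
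\begin{equation}\label{eq:bounded}
 \sup_{t\in\R}\|R(\I t)\|<\infty
\end{equation}
always yields a direct splitting $G_\pm$ with $\mD(S^2)\subset G_+\oplus G_-$. They left open whether $\mD(S)\subset G_+\oplus G_-$ \cite[Remark~4.6]{WW}. Polynomially growing resolvents were studied by R.~deLaubenfels and Y.~Latushkin \cite{dLL}, who obtained dichotomy on subspaces and superspaces of $X$, and by R.~Schnaubelt \cite{Sch}, who obtained closed projections for semigroup generators.

We find the exact growth condition behind each conclusion of the theorem of Winklmeier and Wyss. Theorem~\ref{theo:split} gives a splitting as soon as
\begin{equation}\label{eq:log}
 \int_\R\frac{\log^+\|R(\I t)\|}{1+t^2}\,dt<\infty ,
\end{equation}
which allows growth like $\exp(|t|/\log^2|t|)$. Theorem~\ref{theo:proj} gives a direct splitting with $\mD(S^n)\subset G_+\oplus G_-$ as soon as
\begin{equation}\label{eq:int}
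 \int_\R\frac{\|R(\I t)\|}{(1+|t|)^n}\,dt<\infty .
\end{equation}
Our main result, Theorem~\ref{theo:main}, includes the converses. For any non-decreasing function $M\ge1$, the estimate $\|R(\I t)\|\le M(|t|)$ guarantees
\begin{enumerate}
\item a splitting if and only if $\int_0^\infty(1+t^2)^{-1}\log M(t)\,dt<\infty$;
\item a direct splitting if and only if, in addition, every entire function $f$ of zero exponential type with $|f(\I t)|\le M(|t|)$ is a polynomial;
\item a direct splitting whose sum contains $\mD(S^n)$ if and only if\\ $\int_0^\infty(1+t)^{-n}M(t)\,dt<\infty$.
\end{enumerate}
No regularity of $M$ beyond monotonicity is needed, and all counterexamples are densely defined operators on Hilbert spaces. The case $M=1$, $n=1$ of (iii) answers the question from \cite{WW} in the negative. The answer remains negative if $\|R(\I t)\|=O(1/\log|t|)$, see Example~\ref{ex:decay}.

We also improve the perturbation results \cite[Theorems~7.1 and~7.3]{WW}. By Theorem~\ref{theo:pert}, strict dichotomy passes from $S$ to $T$ whenever the difference of the resolvents is integrable along $\I\R$. Nothing is assumed about the domains.

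Our proof of the sufficiency of \eqref{eq:log} uses a classical device: the resolvent is multiplied by an analytic function which is small where the contour approaches the spectrum, see Stampfli \cite{St} and \cite[Chapter~6]{RaRo}. Logarithmic integral conditions for invariant subspaces go back to Wermer \cite{We} and to Lyubich and Matsaev \cite{LM}. Recent work on contours that meet the spectrum of a bounded operator includes the spectral cuts of Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG}, and the paper of Gamal' \cite{Ga}, who describes kernels of weighted resolvent integrals by means of Smirnov classes. The formula for the projections in Theorem~\ref{theo:proj} follows \cite{BGK,AZ,WW}. We know of no earlier version of the converses (i)--(iii).

Section~\ref{sec:smirnov} collects the function theory we need. The subspaces are constructed in Section~\ref{sec:split} and the projections in Section~\ref{sec:proj}. Section~\ref{sec:main} contains the main theorem and Section~\ref{sec:pert} the perturbation result. The counterexamples are built in Section~\ref{sec:ex}.

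Throughout, $\C_+$ and $\C_-$ are the open right and left half-planes, $X\ne\{0\}$ is a complex Banach space, and operators need not be densely defined. A subspace $Z$ is $S$-invariant if $S(Z\cap\mD(S))\subset Z$. A function is analytic on a closed set if it is analytic on a neighbourhood of it. An entire function $f$ has \emph{zero exponential type} if $\log^+|f(\lambda)|=o(|\lambda|)$. The imaginary axis is oriented upwards, and $C$ denotes constants which may change from line to line.

\section{The Smirnov class}\label{sec:smirnov}

The Smirnov class $\mN_\pm$ consists of the quotients $g/h$ with $g,h\in H^\infty(\C_\pm)$ and $h$ outer. A real function $u$ is \emph{Poisson integrable} if $\int_\R|u(t)|(1+t^2)^{-1}dt<\infty$, and then we put
\[
 \mP[u](\xi+\I\tau)=\frac1\pi\int_\R\frac{|\xi|\,u(t)}{\xi^2+(t-\tau)^2}\,dt,\qquad \xi\ne0 .
\]
We use the following standard facts, see \cite[Chapters~5 and~6]{RoRo}.
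\begin{itemize}
\item[(N1)] $\mN_\pm$ is an algebra. It contains the polynomials, the spaces $H^p(\C_\pm)$, and all analytic functions whose real part has constant sign. With $f$ it contains $(f(\lambda)-f(\mu))/(\lambda-\mu)$ for $\mu\in\C_\pm$. For Poisson integrable $u$ there is an outer function $w$ with $|w|=\exp\mP[u]$, and $w,1/w\in\mN_\pm$.
\item[(N2)] If $0\ne f\in\mN_\pm$, then $\log|f(\I t)|$ is Poisson integrable and $\log|f|\le\mP[\log|f(\I\,\cdot)|]$. If $f(\I\,\cdot)\in L^1(\R)$, then $f\in H^1(\C_\pm)$, so that Cauchy's formula holds and $\int_{\I\R}f\,d\lambda=0$.
\item[(N3)] (Krein's theorem.) An entire function $f$ belongs to both $\mN_+$ and $\mN_-$ if and only if it has zero exponential type and $\log^+|f(\I t)|$ is Poisson integrable.
\end{itemize}
If $\nu$ is a finite complex measure on $\overline{\C_\pm}$, then
\begin{equation}\label{eq:cauchy}
 z\mapsto\int\frac{d\nu(\lambda)}{\lambda-z}\quad\text{belongs to }\mN_\mp .
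\end{equation}
Indeed, for positive $\nu$ the real part has constant sign.

Let $\Gamma_\pm$ be the imaginary axis with a segment $[-\I\eps,\I\eps]$ replaced by the semicircle in $\C_\pm$. When resolvents are integrated over $\Gamma_\pm$, we take $\eps$ so small that the disc $|\lambda|\le\eps$ lies in the resolvent sets.

\begin{lemma}\label{lem:vanish}
Let $n\ge1$, and let $f\in\mN_\pm$ be analytic on $\overline{\C_\pm}$ with $\int_\R|f(\I t)|(1+|t|)^{-n}dt<\infty$. Then $\int_{\Gamma_\pm}\lambda^{-n}f(\lambda)\,d\lambda=0$.
\end{lemma}

\begin{proof}
We treat the lower sign. Let $\sum_{j=1}^nc_j\lambda^{-j}$ be the principal part of $\lambda^{-n}f$ at $0$, and put $r(\lambda)=\sum_{j=1}^nc_j\lambda^{-j}+c_1/(1-\lambda)$. Then $r=O(|\lambda|^{-2})$ at infinity and its poles lie to the right of $\Gamma_-$, so $\int_{\Gamma_-}r\,d\lambda=0$. The function $g=\lambda^{-n}f-r$ belongs to $\mN_-$, is analytic on $\overline{\C_-}$ and is integrable on $\I\R$. By (N2), $\int_{\Gamma_-}g\,d\lambda=\int_{\I\R}g\,d\lambda=0$.
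\end{proof}

\section{Spectral splitting along the imaginary axis}\label{sec:split}

Let $\I\R\subset\varrho(S)$. The resolvent identity shows that $1/\|R(\I t)\|$ is Lipschitz with constant $1$. Hence
\begin{equation}\label{eq:lip}
 \|R(\I t)\|\ge\bigl(\|R(\I t_0)\|^{-1}+|t-t_0|\bigr)^{-1},\qquad t,t_0\in\R .
\end{equation}
Under \eqref{eq:log} the function $\log\|R(\I t)\|$ is therefore Poisson integrable, and
\[
 \omega=\exp\mP[\log\|R(\I\,\cdot)\|]
\]
extends continuously to $\C$, with $\omega(\I t)=\|R(\I t)\|$.

\begin{definition}
$G_\pm$ is the space of all $x\in X$ such that $R(\lambda)x$, $\lambda\in\I\R$, extends to an analytic function $\phi_x:\overline{\C_\mp}\to X$ with $\langle\phi_x(\cdot),x'\rangle\in\mN_\mp$ for every $x'\in X'$.
\end{definition}

By (N2), every $x\in G_\pm$ satisfies
\begin{equation}\label{eq:max}
 \|\phi_x(\lambda)\|\le\omega(\lambda)\|x\|,\qquad\lambda\in\overline{\C_\mp}.
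\end{equation}
Under \eqref{eq:bounded}, the $G_\pm$ are thus the spaces of \cite{WW}, which are defined by requiring $\phi_x$ to be bounded.

\begin{theorem}\label{theo:split}
Let $\I\R\subset\varrho(S)$ and assume \eqref{eq:log}. Then:
\begin{enumerate}
\item $G_+,G_-$ is a splitting of $S$. Both spaces are invariant under every bounded operator commuting with $S^{-1}$, and
\[
 \|(S|G_\pm-\lambda)^{-1}\|\le\omega(\lambda),\qquad\lambda\in\overline{\C_\mp}.
\]
\item $G_+\cap G_-=\{x\in X:\ j\,\|S^{-j}x\|^{1/j}\to0\text{ as }j\to\infty\}$.
\item If $x'\in X'$ vanishes on $G_++G_-$, then for every $x\in X$ the function $\langle R(\lambda)x,x'\rangle$ extends from $\I\R$ to an entire function of zero exponential type.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Passing to $-S$ interchanges $G_+$ and $G_-$, so we consider only $G_+$. For $x\in G_+$, the identity $\phi_x(\lambda)=S^{-1}(x+\lambda\phi_x(\lambda))$ holds on $\I\R$ and hence on $\overline{\C_-}$. Thus
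\begin{equation}\label{eq:local}
 (S-\lambda)\phi_x(\lambda)=x,\qquad\lambda\in\overline{\C_-}.
\end{equation}
Let $x_k\in G_+$ converge to $x$. By \eqref{eq:max}, the $\phi_{x_k}$ converge locally uniformly to a function $\phi$ with $\|\phi\|\le\omega\|x\|$. By \eqref{eq:local}, $\phi=R(\cdot)x$ on $\varrho(S)\cap\overline{\C_-}$, so $\phi$ is analytic on $\overline{\C_-}$. Since $\omega$ is the modulus of an outer function, $x\in G_+$. Hence $G_+$ is closed.

Let $x\in G_+$. If $B$ is bounded and commutes with $S^{-1}$, then $B\phi_x$ extends $R(\cdot)Bx$. If $x\in\mD(S)$, then $x+\lambda\phi_x(\lambda)$ extends $R(\lambda)Sx$. This proves the invariance assertions, and these give $\varrho(S)\subset\varrho(S|G_+)$.

Now let $\mu\in\C_-$ and $y=\phi_x(\mu)$. By \eqref{eq:local},
\[
 R(\lambda)y=\frac{\phi_x(\lambda)-\phi_x(\mu)}{\lambda-\mu},\qquad\lambda\in\I\R ,
\]
so $y\in G_+$ and $S|G_+-\mu$ is surjective. An eigenvector $e$ of $S$ with eigenvalue $z$ satisfies $R(\lambda)e=e/(z-\lambda)$. Therefore
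\begin{equation}\label{eq:eig}
 e\in G_+\iff z\in\C_+ .
\end{equation}
In particular $S|G_+-\mu$ is injective, and its inverse is $x\mapsto\phi_x(\mu)$. We obtain $\sigma(S|G_+)\subset\sigma(S)\cap\C_+$ and, from \eqref{eq:max}, the resolvent estimate.

For the reverse inclusion, choose an outer function $v$ on $\C_+$ with
\[
 |v(\I t)|=(1+t^2)^{-1}\min\{1,\|R(\I t)\|^{-1}\}.
\]
Then $v\in H^1(\C_+)$, and the integrals
\[
 A=\frac1{2\pi\I}\int_{\I\R}v(\lambda)R(\lambda)\,d\lambda,\qquad
 F(z)=\frac1{2\pi\I}\int_{\I\R}\frac{v(\lambda)}{\lambda-z}R(\lambda)\,d\lambda\quad(z\notin\I\R)
\]
converge in norm. From $(S-z)R(\lambda)=I+(\lambda-z)R(\lambda)$, the closedness of $S$ and Cauchy's formula we get
\begin{equation}\label{eq:F}
 (S-z)F(z)=\begin{cases}A,&z\in\C_-,\\ A-v(z)I,&z\in\C_+.\end{cases}
\end{equation}
By the first case, $F(z)x$ continues $R(z)Ax$ to $\C_-$. So \eqref{eq:cauchy} shows that $\ran A\subset G_+$. If $z\in\C_+\cap\varrho(S|G_+)$, the second case gives
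\[
 (S-z)\bigl((S|G_+-z)^{-1}A-F(z)\bigr)=v(z)I .
\]
Since $v(z)\ne0$, the operator $S-z$ is surjective. It is injective by \eqref{eq:eig}. Hence $z\in\varrho(S)$.

(ii) By (N3) and \eqref{eq:log}, a vector $x$ lies in $G_+\cap G_-$ if and only if $R(\lambda)x$ extends to an entire function all of whose scalar components have zero exponential type. The Taylor series at $0$ is $\sum_{j\ge0}\lambda^jS^{-j-1}x$. The condition therefore says that $(j/\eta)^jS^{-j-1}x$, $j\ge1$, is weakly bounded, and hence bounded, for every $\eta>0$.

(iii) For $z\in\varrho(S)\cap\C_+$ we have $R(z)Ax\in G_+$. Thus \eqref{eq:F} gives
\[
 \langle R(z)x,x'\rangle=-\langle F(z)x,x'\rangle/v(z),
\]
and the right-hand side belongs to $\mN_+$. In the same way we find a continuation in $\mN_-$. Now apply (N3).
\end{proof}

\section{The spectral projections}\label{sec:proj}

Assume \eqref{eq:int} for some integer $n\ge1$ and define the bounded operators
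\[
 A_\pm=\frac{\pm1}{2\pi\I}\int_{\Gamma_\pm}\frac{1}{\lambda^{n}}R(\lambda)\,d\lambda .
\]

\begin{theorem}\label{theo:proj}
Let $\I\R\subset\varrho(S)$ and assume \eqref{eq:int}. Then:
\begin{enumerate}
\item $G_+,G_-$ is a direct splitting of $S$, and $G_\pm=\ker A_\mp$.
\item The closed operator $P_\pm=S^nA_\pm$ has the domain $G_+\oplus G_-$ and is the projection onto $G_\pm$ along $G_\mp$.
\item $\mD(S^n)\subset G_+\oplus G_-$, and $P_\pm x=A_\pm S^nx$ for $x\in\mD(S^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\log^+a\le n\log(1+|t|)+a(1+|t|)^{-n}$ for $a>0$, condition \eqref{eq:log} holds and Theorem~\ref{theo:split} applies. By the residue theorem, $A_++A_-=S^{-n}$. For $z\in\C_-$ we have $\int_{\Gamma_+}\lambda^{-n}(\lambda-z)^{-1}d\lambda=0$ and hence
\[
 (S-z)\,\frac1{2\pi\I}\int_{\Gamma_+}\frac{R(\lambda)}{\lambda^n(\lambda-z)}\,d\lambda=A_+ .
\]
As before, \eqref{eq:cauchy} gives $\ran A_+\subset G_+$, and likewise $\ran A_-\subset G_-$. Lemma~\ref{lem:vanish} gives $G_\pm\subset\ker A_\mp$. Conversely, if $A_\mp x=0$, then $S^{-n}x=A_\pm x\in G_\pm$, so $x\in G_\pm$ by $S$-invariance. Moreover $G_+\cap G_-\subset\ker S^{-n}=\{0\}$. This proves (i).

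If $x=x_++x_-$ with $x_\pm\in G_\pm$, then $A_\pm x=S^{-n}x_\pm$, that is, $P_\pm x=x_\pm$. Conversely, let $A_\pm x=S^{-n}y$. Then $y\in G_\pm$. Also $S^{-n}(x-y)=A_\mp x\in G_\mp$, so $x-y\in G_\mp$. This proves (ii). Finally, (iii) holds because $A_\pm$ commutes with $S^{-n}$.
\end{proof}

\begin{remark}
Under \eqref{eq:bounded} we may take $n=2$, and Theorems~\ref{theo:split} and~\ref{theo:proj} then give \cite[Theorem~4.1]{WW}. If $\|R(\I t)\|=O(|t|^{-\beta})$ with $\beta>0$, we may take $n=1$ and obtain \cite[Theorem~5.6(i)]{WW}.
\end{remark}

\section{Optimal growth conditions}\label{sec:main}

A \emph{majorant} is a non-decreasing function $M:[0,\infty)\to[1,\infty)$. Let $\mS(M)$ be the class of all operators $S$ on Banach spaces with $\I\R\subset\varrho(S)$ and $\|R(\I t)\|\le M(|t|)$ for $t\in\R$. We consider two conditions on $M$:
\begin{itemize}
\item[(L)] $\int_0^\infty(1+t^2)^{-1}\log M(t)\,dt<\infty$;
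\item[(E)] every entire function $f$ of zero exponential type with $|f(\I t)|\le M(|t|)$, $t\in\R$, is a polynomial.
\end{itemize}

\begin{remark}\label{rem:E}
If $M$ is polynomially bounded, then (E) holds by (N3), (N2) and Liouville's theorem. If $\log M(t)/\log t\to\infty$, then (E) fails. Indeed, the numbers
\[
 c_j=\min\Bigl\{(j!)^{-2},\ 2^{-j-1}\inf_{t>0}t^{-j}M(t)\Bigr\},\qquad j\ge0,
\]
are then positive, $\sum c_j\lambda^j$ has zero exponential type, and $\sum c_jt^j\le M(t)$.
\end{remark}

\begin{theorem}\label{theo:main}
Let $M$ be a majorant and $n\ge1$ an integer.
\begin{enumerate}
\item Every $S\in\mS(M)$ has a splitting if and only if {\upshape(L)} holds.
\item Every $S\in\mS(M)$ has a direct splitting if and only if {\upshape(L)} and {\upshape(E)} hold. In this case $G_+\oplus G_-$ is dense whenever $S\in\mS(M)$ is densely defined.
\item Every $S\in\mS(M)$ has a direct splitting with $\mD(S^n)\subset X_+\oplus X_-$ if and only if $\int_0^\infty(1+t)^{-n}M(t)\,dt<\infty$.
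\end{enumerate}
In each case, if the condition on $M$ holds, one can take $X_\pm=G_\pm$. If it fails, $\mS(M)$ contains a counterexample which is a densely defined operator on a Hilbert space.
\end{theorem}

\begin{proof}
Sufficiency in (i) and (iii) follows from Theorems~\ref{theo:split} and~\ref{theo:proj}. Assume (L) and (E), and let $x\in G_+\cap G_-$. By (N3) and (E), each function $\langle R(\lambda)x,x'\rangle$ is a polynomial on $\I\R$. So $X'$ is the union of the closed subspaces $\{x':\langle S^{-j}x,x'\rangle=0\}$, $j\ge1$. By Baire's theorem, $S^{-j}x=0$ for some $j$, and hence $x=0$.

Next let $x'$ vanish on $G_++G_-$. By Theorem~\ref{theo:split}(iii) and the same argument, now in $X$, there is $j$ such that $\langle S^{-j}x,x'\rangle=0$ for all $x$. If $\mD(S)$ is dense, then so is $\mD(S^j)$, and $x'=0$.

For necessity it is enough to find counterexamples with
\begin{equation}\label{eq:scale}
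 \|R(\I t)\|\le C\,M(a|t|+b),\qquad t\in\R,
\end{equation}
for some $a,b,C>0$. Indeed, for $c\ge2a$,
\[
 \|(cS-\I t)^{-1}\|\le c^{-1}C\,M(|t|/2+b)\le c^{-1}C\,M(2b)\,M(|t|).
\]
So $cS\in\mS(M)$ for large $c$, and $cS$ has the same splittings as $S$. The required operators are given in Proposition~\ref{prop:nosplit} if (L) fails, in Proposition~\ref{prop:nodirect} if (L) holds and (E) fails, and in Proposition~\ref{prop:domain} if the integral in (iii) diverges.
\end{proof}

\section{Perturbation results}\label{sec:pert}

An operator is \emph{strictly dichotomous} if it is dichotomous and the resolvents of $S|X_\pm$ are bounded on $\overline{\C_\mp}$. This is equivalent to \eqref{eq:bounded} together with $X=G_+\oplus G_-$, see \cite[Lemma~3.6 and Corollary~4.2]{WW}. We mark objects by the operator to which they belong.

\begin{theorem}\label{theo:pert}
Let $S$ be strictly dichotomous, and let $T$ be an operator on $X$ with $\I\R\subset\varrho(T)$ and
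\[
 \int_\R\|R_T(\I t)-R_S(\I t)\|\,dt<\infty .
\]
Then $T$ is strictly dichotomous, and
\[
 P_+^T=P_+^S+K,\qquad K=\frac1{2\pi\I}\int_{\I\R}\bigl(R_T(\lambda)-R_S(\lambda)\bigr)\,d\lambda .
\]
\end{theorem}

\begin{proof}
Put $D=R_T-R_S$. Integrating \eqref{eq:lip} for $T$ over $|t-t_0|\le1$ gives
\[
 2\log\bigl(1+\|R_T(\I t_0)\|\bigr)\le2\sup_t\|R_S(\I t)\|+\int_\R\|D(\I t)\|\,dt .
\]
So $T$ satisfies \eqref{eq:bounded}, and Theorem~\ref{theo:proj} applies to $T$ with $n=2$. Two applications of the resolvent identity give
\[
 H(\lambda):=T^{-2}\bigl(R_S(\lambda)+\lambda^{-1}\bigr)
 =\lambda^{-2}R_T(\lambda)-\lambda^{-2}T^{-1}-T^{-2}D(\lambda).
\]
The right-hand side shows that $H$ is integrable on $\Gamma_\pm$ and that
\[
 \frac1{2\pi\I}\int_{\Gamma_+}H\,d\lambda=A_+^T-T^{-2}K .
\]
For $x\in G^S_\mp$, apply Lemma~\ref{lem:vanish} with $n=1$ to $\langle T^{-2}(\lambda\phi_x^S(\lambda)+x),x'\rangle$. This gives $\int_{\Gamma_\pm}Hx\,d\lambda=0$. Since $\int_{\Gamma_+}H\,d\lambda-\int_{\Gamma_-}H\,d\lambda=2\pi\I\,T^{-2}$, it follows that
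\[
 \frac1{2\pi\I}\int_{\Gamma_+}H\,d\lambda=T^{-2}P_+^S .
\]
Hence $A_+^T=T^{-2}(P_+^S+K)$. Thus $P_+^T=P_+^S+K$ is defined on all of $X$, which means that $X=G_+^T\oplus G_-^T$.
\end{proof}

\begin{remark}
Theorems~7.1 and~7.3 of \cite{WW} require $\|D(\lambda)\|=O(|\lambda|^{-1-\eps})$ and the density of $\mD(S^2)\cap\mD(T^2)$ or, for almost bisectorial $S$, of $\mD(S)\cap\mD(T)$. The bound $O(|\lambda|^{-1})$ would not suffice: take $S=I$ and let $T$ be the bisectorial non-dichotomous operator of McIntosh and Yagi \cite[Example~8.2]{WW}.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{An operator without a splitting}

Let $M$ be a majorant violating (L); in particular $M(t)\to\infty$. We glue a Hardy space on $\C_+$ to one on $\C_-$ so tightly that neither component of a non-zero vector can vanish. Put
\[
 a_k=M(2^k)^{-1/2}-M(2^{k+1})^{-1/2},\qquad\chi(t)=\max\{1-|t|,0\},
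\]
and $\delta(t)=\sum_{k\ge0}a_k\chi(2^{-k}t)$. The function $\delta$ is continuous, even and non-increasing in $|t|$. Summing $a_k$ over $2^k\ge2|t|$ and over $2^k>|t|$, respectively, we find
\begin{equation}\label{eq:delta}
 \tfrac12M(4|t|+1)^{-1/2}\le\delta(t)\le M(|t|)^{-1/2}\le1 .
\end{equation}
Define
\[
 \kappa(z)=\frac1\pi\int_\R\frac{\chi(s)}{z-\I s}\,ds,\qquad
 \psi_\pm(z)=z+\sum_{k\ge0}a_k\kappa(2^{-k}z),\quad z\in\C_\pm .
\]
Since $\chi$ is Lipschitz with compact support, $\kappa$ is bounded and extends continuously to $\I\R$ from either side. Its real part on $\C_\pm$ is $\pm\mP[\chi]$, and its imaginary part is even in $\re z$. Consequently $\psi_\pm$ maps $\C_\pm$ into itself, is continuous on $\overline{\C_\pm}$, and satisfies
\begin{equation}\label{eq:psi}
 |\psi_\pm(z)-z|\le C_0,\qquad\re\psi_\pm(\I t)=\pm\delta(t),\qquad\psi_+(\I t)-\psi_-(\I t)=2\delta(t).
\end{equation}

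Let $E_+=H^2(\C_+)$ and $E_-=e^{-z}H^2(\C_-)$. These are the images of $L^2(0,\infty)$ and $L^2(-\infty,1)$ under $\hat h(z)=\int e^{-zs}h(s)\,ds$. Through their boundary values we regard them as subspaces of $L^2=L^2(\I\R)$. Consider the Hilbert space
\[
 X=\{(f_+,f_-)\in E_+\times E_-:\ (f_+-f_-)/\delta\in L^2\}
\]
with squared norm $\|f_+\|^2+\|f_-\|^2+\|(f_+-f_-)/\delta\|^2$. It is non-zero, since it contains $(g,g)$ for all $g\in E_+\cap E_-$. Let
\[
 S(f_+,f_-)=(\psi_+f_+,\psi_-f_-)
\]
on the maximal domain in $X$.

\begin{proposition}\label{prop:nosplit}
$S$ is densely defined and satisfies $\I\R\subset\varrho(S)$ and \eqref{eq:scale}. If $Z$ is a closed $S$-invariant subspace with $\C_-\subset\varrho(S|Z)$ or $\C_+\subset\varrho(S|Z)$, then $Z=\{0\}$. In particular, $S$ has no splitting.
\end{proposition}

\begin{proof}
Let $\tau\in\R$ and $d=\delta(|\tau|+C_0+1)$. By \eqref{eq:psi}, $|\psi_\pm(\I t)-\I\tau|\ge d$ for all $t$: use the real part if $|t|\le|\tau|+C_0+1$, and the imaginary part otherwise. The functions $m_\pm=(\psi_\pm-\I\tau)^{-1}$ are analytic on $\C_\pm$, continuous up to the boundary, and vanish at infinity. So they are bounded by $1/d$. On $\I\R$ we have
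\[
 \frac{m_+f_+-m_-f_-}{\delta}=m_+\frac{f_+-f_-}{\delta}-2m_+m_-f_- .
\]
Hence multiplication by $(m_+,m_-)$ is bounded on $X$ with norm at most $Cd^{-2}$. It is the inverse of $S-\I\tau$, and \eqref{eq:delta} yields \eqref{eq:scale}.

Next, $\mD(S)$ contains every $(f_+,f_-)\in X$ with $(zf_+,zf_-)\in X$, because
\[
 (\psi_+f_+-\psi_-f_-)/\delta=\psi_+(f_+-f_-)/\delta+2f_- .
\]
Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,1/3]$ and $\theta=1$ on $[2/3,\infty)$. For $g=\hat h\in\delta L^2$ put
\[
 Jg=\bigl((\theta h)^\wedge,\,-((1-\theta)h)^\wedge\bigr).
\]
The difference of the two components is $g$, so $Jg\in X$ and $\|Jg\|\le C\|g/\delta\|$. If $g$ has compact support in $\I\R$, then $h\in W^{1,2}(\R)$ and therefore $Jg\in\mD(S)$. Thus $J(\delta L^2)\subset\overline{\mD(S)}$. Any $(f_+,f_-)\in X$ differs from $J(f_+-f_-)$ by a vector $(\hat h,\hat h)$ with $h\in L^2(0,1)$. Such a vector belongs to $\overline{\mD(S)}$, as we see by approximating $h$ from $C_c^\infty(0,1)$. So $\mD(S)$ is dense.

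Finally, let $\C_-\subset\varrho(S|Z)$ and $(f_+,f_-)\in Z$. For every $z\in\C_-$, this vector lies in the range of $S-\psi_-(z)$, which forces $f_-(z)=0$. Hence $f_-=0$ and $f_+/\delta\in L^2$. By \eqref{eq:delta} and the failure of (L),
\[
 \int_\R\frac{\log|f_+(\I t)|}{1+t^2}\,dt
 \le\int_\R\frac{\log^+|f_+(\I t)/\delta(t)|+\log\delta(t)}{1+t^2}\,dt=-\infty .
\]
So $f_+=0$ by (N2). The other case is analogous, with (N2) applied to $e^zf_-$. Taking $Z=X$ shows that $\sigma(S)$ meets both half-planes. A splitting would therefore consist of two non-zero subspaces, which we have excluded.
\end{proof}

\subsection{Difference quotients on a strip}

The next two examples use a weighted form of the familiar backward shift model of a resolvent. Let $N$ be a majorant and $\Sigma=\{\lambda:|\re\lambda|<1\}$. For $g$ analytic on $\Sigma$ and $|\re\mu|\le1/2$ put
\[
 \|g\|^2=\int_\Sigma\frac{|g(\lambda)|^2\,dA(\lambda)}{N(|\im\lambda|)^2},\qquad
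 \|g\|_\mu^2=\int_\Sigma\frac{|g(\lambda)|^2\,dA(\lambda)}{N(|\im\lambda|)^2(1+|\lambda-\mu|^2)},
\]
where $dA$ is area measure. Let $\mB$ be the Hilbert space of all $g$ with $\|g\|<\infty$, and write $(\Delta_\mu g)(\lambda)=(g(\lambda)-g(\mu))/(\lambda-\mu)$. The $\Delta_\mu$ commute and satisfy $\Delta_\mu-\Delta_\nu=(\mu-\nu)\Delta_\mu\Delta_\nu$.

\begin{lemma}\label{lem:diff}
With an absolute constant $C$,
\[
 |g(\mu)|+\|\Delta_\mu g\|\le C\,N(|\im\mu|+1)\,\|g\|_\mu,\qquad|\re\mu|\le1/2 .
\]
Moreover $\|g\|_\mu\le\|g\|$, and $\|g\|_\mu\le C$ if $|g(\lambda)|\le N(|\im\lambda|)$ on $\Sigma$.
\end{lemma}

\begin{proof}
Put $q=N(|\im\mu|+1)\|g\|_\mu$. The integral of $|g|^2$ over $|\lambda-\mu|<1/2$ is at most $2q^2$. On $|\lambda-\mu|\le1/4$ we therefore have $|g|\le Cq$ by the mean value inequality, and $|\Delta_\mu g|\le Cq$ by the maximum principle. On the rest of $\Sigma$,
\[
 |(\Delta_\mu g)(\lambda)|^2\le C\,\frac{|g(\lambda)|^2+q^2}{1+|\lambda-\mu|^2}.
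\]
All assertions now follow from $N\ge1$ and $\int_\Sigma(1+|\lambda-\mu|^2)^{-1}dA\le2\pi$.
\end{proof}

\subsection{An operator without a direct splitting}

Let $M$ be a majorant which satisfies (L) but not (E).

\begin{lemma}\label{lem:S0}
There are a densely defined operator $S_0$ on a Hilbert space $Y$ and a vector $u\ne0$ with the following properties. The strip $|\re\lambda|\le1/2$ lies in $\varrho(S_0)$, the resolvent $R_0$ satisfies \eqref{eq:scale}, and for each $y\in Y$ the function $(R_0(\lambda)u|y)$ extends from the strip to an entire function of zero exponential type.
\end{lemma}

\begin{proof}
Suppose first that $\log M(t)/\log t\to\infty$, and take $c_j$ from Remark~\ref{rem:E}. Choose $1\ge\beta_0\ge\beta_1\ge\dots>0$ with $\beta_{\lfloor j/2\rfloor}\le c_j$ for all $j$. The shift $Ve_k=\beta_{|k|}e_{k+1}$ on $\ell^2(\Z)$ is injective, has dense range and satisfies $\|V^{j+1}\|\le c_j$. So $S_0=V^{-1}$, with $R_0(\lambda)=\sum_{j\ge0}\lambda^jV^{j+1}$, has the required properties for any $u\ne0$.

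Now suppose that $\liminf_{t\to\infty}\log M(t)/\log t<\infty$. Form $\mB$ with $N(t)=M(2t+6)$. There are $q$ and $t_j\to\infty$ with $N(t_j)\le t_j^q$. Integrating over $t_j/2<\im\lambda<t_j$ shows that polynomials in $\mB$ have degree less than $q$. They thus form a finite-dimensional subspace $\mB_0$.

Let $f$ be a transcendental function violating (E). By (N3) and (N2), $\log|f|\le\mP[\log M(|\cdot|)]$. Splitting the Poisson integral at $|t|=2|\im\lambda|+2$ and using (L), we obtain
\begin{equation}\label{eq:fstrip}
 |f(\lambda)|\le C\,M(2|\im\lambda|+2),\qquad|\re\lambda|\le3 .
\end{equation}
By Hadamard's factorisation theorem, $f$ has infinitely many zeros. Choose zeros $z_j$ with $|z_1|\ge4$ and $|z_{j+1}|\ge4|z_j|$, and put
\[
 \Pi(\lambda)=\prod_j(1-\lambda/z_j),\qquad f_0=f/\Pi .
\]
Let $\lambda$ lie outside the disjoint discs $|\lambda-z_j|<1$. Each factor with $|z_j|\le|\lambda|/2$ has modulus at least $|\lambda|/(2|z_j|)\ge1$. The product of the factors with $|z_j|\ge2|\lambda|$ is bounded below in modulus. At most one factor remains, and its modulus is at least $1/(2|\lambda|)$. Hence $|\Pi(\lambda)|$ grows faster than any power of $|\lambda|$ outside the discs. Using the maximum principle inside them, we get for every $k$
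\[
 |f_0(\lambda)|\le C_k(1+|\lambda|)^{-k}\max_{|\zeta-\lambda|\le2}|f(\zeta)|,\qquad\lambda\in\C .
\]
So $f_0$ has zero exponential type, and $\lambda^kf_0\in\mB$ for all $k\ge0$ by \eqref{eq:fstrip}. As $\dim\mB_0<\infty$, it follows that $f_0\notin\mB_0$.

By Lemma~\ref{lem:diff}, the $\Delta_\mu$ with $|\re\mu|\le1/2$ are bounded on $\mB$. They leave $\mB_0$ invariant and so act on $\mB/\mB_0$. There $\Delta_0$ is injective, since $g$ is a polynomial whenever $\Delta_0g$ is one. Let $Y\subset\mB/\mB_0$ be the closed span of the classes of
\[
 \Delta_{\mu_1}\cdots\Delta_{\mu_j}(\lambda^kf_0),\qquad j,k\ge0,\quad|\re\mu_i|\le1/2 .
\]
It is invariant under all $\Delta_\mu$. Since $\lambda^kf_0=\Delta_0(\lambda^{k+1}f_0)$, the range of $\Delta_0|Y$ is dense in $Y$. Thus $S_0=(\Delta_0|Y)^{-1}$ is densely defined and has the resolvent $R_0(\mu)=\Delta_\mu|Y$. Lemma~\ref{lem:diff} gives $\|R_0(\I t)\|\le CM(2|t|+8)$.

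Let $u$ be the class of $f_0$. For every $\mu\in\C$, treating $|\lambda-\mu|\ge1$ and $|\lambda-\mu|<1$ separately gives
\[
 \|\Delta_\mu f_0\|\le\|f_0\|+C\max_{|\zeta-\mu|\le1}|f_0(\zeta)| .
\]
So $\mu\mapsto\Delta_\mu f_0\in\mB$ is locally bounded, and it is entire after each point evaluation. It is therefore entire, and the estimate shows that it has zero exponential type.
\end{proof}

Let $\Lambda=\{\pm\frac12+\I k:k\in\Z\}$, and let $D$ be the diagonal operator $De_a=ae_a$ on $\ell^2(\Lambda)$. On $X=Y\oplus\ell^2(\Lambda)$ define
\[
 S(y,c)=\Bigl(S_0y-\sum_{a\in\Lambda}c_a\,u,\ Dc\Bigr),\qquad\mD(S)=\mD(S_0)\times\mD(D).
\]

\begin{proposition}\label{prop:nodirect}
$S$ is densely defined and satisfies $\I\R\subset\varrho(S)$ and \eqref{eq:scale}. Every splitting of $S$ has $(S_0^{-1}u,0)\in X_+\cap X_-$.
\end{proposition}

\begin{proof}
Density of the domain is clear. For $\lambda\in\varrho(S_0)\setminus\Lambda$ we have
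\[
 R(\lambda)(y,c)=\Bigl(R_0(\lambda)\Bigl(y+\sum_{a\in\Lambda}\frac{c_a}{a-\lambda}\,u\Bigr),\ (D-\lambda)^{-1}c\Bigr).
\]
Since $\sum_a|a-\I t|^{-2}$ is bounded in $t$, this gives \eqref{eq:scale}. It also shows that each $a\in\Lambda$ is an isolated point of $\sigma(S)$ whose Riesz projection has rank one, with range spanned by $x_a=(R_0(a)u,e_a)$.

Let $X_\pm$ be a splitting and $a\in\Lambda\cap\C_+$. Then $a$ is an isolated point of $\sigma(S|X_+)$. The corresponding Riesz projection is non-zero and is a restriction of that of $S$. Hence $x_a\in X_+$.

Now let $(y,c)\perp X_+$. The entire function $g(\lambda)=(R_0(\lambda)u|y)$ has zero exponential type, and $g(a)=-\overline{c_a}$ tends to $0$ along $\frac12+\I\Z$. By a theorem of P\'olya, an entire function of zero exponential type which is bounded on the integers is constant \cite[Chapter~10]{Boas}. Therefore $g=0$, and in particular $(S_0^{-1}u|y)=0$. Thus $(S_0^{-1}u,0)\in X_+$. The same argument applies to $X_-$.
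\end{proof}

\subsection{Projections whose domain does not contain $\mD(S^n)$}

For a rational function $F$, let $\Phi_n(F)$ be the sum of the residues of $\lambda^{-n}F(\lambda)$ in $\C_+$.

\begin{lemma}\label{lem:block}
For $m\ge1$, let $D_m$ be an operator without imaginary eigenvalues on a finite-dimensional Hilbert space $E_m$, and let $u_m\in E_m$ and $\ell_m\in E_m'$. Put $R_m(\lambda)=(D_m-\lambda)^{-1}$ and $F_m(\lambda)=\ell_m(R_m(\lambda)u_m)$. Suppose that $|\Phi_n(F_m)|\to\infty$ and that
\[
 \|R_m(\I t)\|+\|\ell_mR_m(\I t)\|+\|R_m(\I t)u_m\|+|F_m(\I t)|\le\rho(t)<\infty
\]
for all $m$ and $t$. Then there is a densely defined operator $S$ on a Hilbert space with $\I\R\subset\varrho(S)$ and
\[
 \|R(\I t)\|\le\rho(t)+(1+|t|)^{-1/2},
\]
such that no splitting of $S$ satisfies $\mD(S^n)\subset X_++X_-$.
\end{lemma}

\begin{proof}
Fix $m$ and let $H_m=\C\oplus E_m\oplus\C$. Define $U:E_m\to H_m$ and $V:H_m\to E_m$ by
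\[
 Ug=(\ell_m(g),g,0),\qquad V(\alpha,g,\beta)=g+\beta u_m .
\]
Then $VU=I$. For $r>0$, the operator $B_m=UD_mV-r(I-UV)$ therefore has the resolvent
\[
 (B_m-\lambda)^{-1}=
 \begin{pmatrix}0&\ell_mR_m(\lambda)&F_m(\lambda)\\0&R_m(\lambda)&R_m(\lambda)u_m\\0&0&0\end{pmatrix}
 -\frac{I-UV}{r+\lambda}.
\]
Choose $r=1+2\|I-UV\|^2$. Since $|r+\I t|^2\ge r(1+|t|)/2$, the last term has norm at most $(1+|t|)^{-1/2}$ at $\lambda=\I t$. So $S=\bigoplus_mB_m$ satisfies the resolvent estimate.

Let $Q_m$ be the Riesz projection of $B_m$ for $\C_+$. Then $-Q_mB_m^{-n}$ is the sum of the residues of $\lambda^{-n}(B_m-\lambda)^{-1}$ in $\C_+$. Its upper right entry is $\Phi_n(F_m)$, so $\|Q_mB_m^{-n}\|\to\infty$.

Let $X_\pm$ be a splitting. If $x=(x_m)\in X_\pm$, then $(B_m-\lambda)^{-1}x_m$ extends analytically to $\overline{\C_\mp}$. Thus $Q_mx_m=x_m$ for $x\in X_+$, and $Q_mx_m=0$ for $x\in X_-$. If $\mD(S^n)\subset X_++X_-$, it follows that $(Q_mB_m^{-n}x_m)_m\in X$ for every $x\in X$. This contradicts the uniform boundedness principle.
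\end{proof}

\begin{proposition}\label{prop:domain}
Let $M$ be a majorant with $\int_0^\infty(1+t)^{-n}M(t)\,dt=\infty$. Then there is a densely defined operator $S$ on a Hilbert space, with $\I\R\subset\varrho(S)$ and \eqref{eq:scale}, such that no splitting satisfies $\mD(S^n)\subset X_++X_-$.
\end{proposition}

\begin{proof}
Let $N(t)=\min\{M(t),(1+t)^n\}$. Then also $\int_0^\infty(1+t)^{-n}N(t)\,dt=\infty$. This is clear if $N(t)=M(t)$ for large $t$. Otherwise $N(s)=(1+s)^n$ for arbitrarily large $s$, and the integral over $[s,2s]$ is at least $2^{-n}s$. By monotonicity,
\begin{equation}\label{eq:div}
 \sum_{k\ge1}k^{-n}N(k/2)=\infty .
\end{equation}
Put
\[
 K(\lambda)=(4-\lambda^2)^{-n-1},\qquad u_m(\lambda)=\sum_{k=1}^mN(k/2)\,K(\lambda-\I k).
\]
For $\lambda\in\Sigma$ with $\im\lambda=t$ we have $|K(\lambda-\I k)|\le(1+(t-k)^2)^{-n-1}$. The terms with $k\le2|t|$ therefore contribute at most $CN(|t|)$. The others have $|t-k|\ge k/2$ and contribute at most $C\sum_kk^nk^{-2n-2}$. Hence
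\begin{equation}\label{eq:um}
 |u_m(\lambda)|\le CN(|\im\lambda|),\qquad\lambda\in\Sigma,
\end{equation}
with $C$ independent of $m$.

Let $E_m\subset\mB$ consist of the rational functions which vanish at infinity and whose poles have order at most $n+1$ and lie among the points $\pm2+\I k$, $1\le k\le m$. Define
\[
 \ell_m(g)=-\lim_{\lambda\to\infty}\lambda g(\lambda),\qquad D_mg=\lambda g+\ell_m(g).
\]
For $\mu\in\I\R$ we have $\Delta_\mu E_m\subset E_m$ and $\ell_m(\Delta_\mu g)=g(\mu)$. It follows that $R_m(\mu)=\Delta_\mu$ and $F_m=u_m$. By Lemma~\ref{lem:diff} and \eqref{eq:um}, the estimate in Lemma~\ref{lem:block} holds with $\rho(t)=CN(|t|+1)$.

Finally, as $k\to\infty$,
\[
 \Phi_n\bigl(K(\cdot-\I k)\bigr)=\Res_{\zeta=2}\frac{K(\zeta)}{(\zeta+\I k)^n}=\frac{\gamma+o(1)}{(\I k)^n},
\]
where $\gamma=\Res_{\zeta=2}K(\zeta)=-\frac1{2\pi}\int_\R K(\I t)\,dt<0$. By \eqref{eq:div}, $\re(\I^n\Phi_n(F_m))\to-\infty$. Now apply Lemma~\ref{lem:block}.
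\end{proof}

This completes the proof of Theorem~\ref{theo:main}. Our last example shows that for $n=1$ the condition \eqref{eq:int} is also sharp for slowly decaying resolvents.

\begin{example}\label{ex:decay}
Let $L:[1,\infty)\to(0,\infty)$ be non-increasing, with $s^{1/2}L(s)$ non-decreasing and $\int_1^\infty L(s)\,ds/s=\infty$. An example is $L(s)=1/(2+\log s)$. Let $D_m$ be the diagonal matrix with entries $\pm2^k$, $1\le k\le m$. Let $u_m$ have the entry $(2^kL(2^k))^{1/2}$ at both positions $\pm2^k$, and let $\ell_m=(\cdot|u_m)$. Then
\[
 F_m(\lambda)=\sum_{k=1}^mL(2^k)\frac{2^{k+1}\lambda}{4^k-\lambda^2},\qquad
 \Phi_1(F_m)=-\sum_{k=1}^mL(2^k)\to-\infty .
\]
With $s=1+|t|$ we have $L(2^k)\le L(s)\max\{1,(s/2^k)^{1/2}\}$, and so
\[
 |F_m(\I t)|+s\,\|R_m(\I t)u_m\|^2\le C\sum_{k\ge1}L(2^k)\min\Bigl\{\frac s{2^k},\frac{2^k}s\Bigr\}\le CL(s).
\]
Moreover $\|\ell_mR_m(\I t)\|=\|R_m(\I t)u_m\|$, $\|R_m(\I t)\|\le C/s$ and $s^{-1/2}\le CL(s)$. Lemma~\ref{lem:block} thus gives a densely defined Hilbert space operator with
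\[
 \|R(\I t)\|\le C\,L(1+|t|),\qquad\mD(S)\not\subset G_+\oplus G_-=\mD(P_\pm).
\]
Since $\|Q_mB_m^{-1}\|\to\infty$, the projections are not even bounded on $\mD(S^2)$ with respect to the graph norm of $S$. So both questions in \cite[Remark~4.6]{WW} have a negative answer.
\end{example}

\end{document}
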